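\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{Dproblem}{Ditor's Problem}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\res}{\upharpoonright}

\begin{document}

\title{A short solution to Ditor's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Notaro recently proved that, after the L\'evy collapse of a Mahlo cardinal to $\omega_2$, no lower finite lattice has breadth at most $n$ and cardinality $\aleph_{n-1}$ for any $n\ge 3$. This solved Ditor's problem on $3$-ladders. We give a short proof that uses only the pigeonhole principle and textbook facts about the collapse. A separate argument along the same lines shows that, in this model, every lower finite lattice of finite breadth has cardinality at most $\aleph_1$. This answers a question of Notaro.
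\end{abstract}

\subjclass[2020]{Primary 03E35, Secondary 03E05, 03E55, 06A07}
\keywords{join-semilattice, breadth, ladder, Ditor's problem, Mahlo cardinal, L\'evy collapse}
\maketitle

A poset is \emph{lower finite} if each of its elements has finitely many predecessors. A lower finite lattice in which no element has more than $n$ lower covers is called an \emph{$n$-ladder}. Ditor~\cite{Ditor} showed that $n$-ladders have breadth at most $n$, and that a lower finite lattice of breadth at most $n$ has at most $\aleph_{n-1}$ elements. He found ladders attaining this bound for $n=1,2$ and asked about the next case.

\begin{Dproblem}
Can a $3$-ladder have cardinality $\aleph_2$?
\end{Dproblem}

Several additional axioms yield such a ladder. Wehrung~\cite{Wehrung} constructed one from a fragment of Martin's Axiom, and another from a morass. Notaro obtained one from $\square_{\omega_1}$~\cite{squares}, and also by adding Cohen reals~\cite{maximal}. He then proved in~\cite{solution} that a negative answer is consistent, in the following strong form.

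\begin{maintheorem}[Notaro]\label{thm:A}
Let $\kappa$ be a Mahlo cardinal and let $G$ be $\Coll(\omega_1,{<}\kappa)$-generic over $\V$. In $\V[G]$, for every $n\ge3$, no lower finite join-semilattice of breadth at most $n$ has cardinality $\aleph_{n-1}$.
\end{maintheorem}

As observed in~\cite{solution}, this determines the consistency strength of a negative answer. If there is no $3$-ladder of cardinality $\aleph_2$, then $\square_{\omega_1}$ fails, so $\omega_2$ is Mahlo in $\mathsf L$ by Jensen's work~\cite{Jensen}.

The proof in~\cite{solution} develops a theory of local breadth in quotients and attaches a filter to each countably infinite ideal. One reflection argument shows that these filters are non-meager. A second one reaches a contradiction through the Rudin--Blass order and a comparison of two infinite games, using theorems of Talagrand and Laflamme.

We prove Theorem~\ref{thm:A} with a single reflection, and without quotients, filters or games. After reflecting, we have a semilattice $Q$ of cardinality $\aleph_2$, and a $\sigma$-closed forcing that makes $Q$ an ideal of a semilattice with a new element $x$. We find $z,a_m,b_m\in Q$, with the $b_m$ distinct, and a condition forcing
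\[
b_m\preceq x\vee a_m\quad\text{and}\quad a_{m+1}\preceq z\vee b_m\qquad(m\in\omega).
\]
Then $x\vee z\vee a_0$ has infinitely many predecessors, which is absurd. The new point is that two uses of the pigeonhole principle let us know $a_{m+1}$ \emph{before} we choose $b_m$ (Lemma~\ref{lem:pigeon}).

The remaining ingredients have precedents, although we prove them all. The model, the reflection step and the reduction to $n=3$ are those of~\cite{solution}; the reduction rests on \cite[Lemma~5.1]{Ditor}. The plan of attacking the problem through indestructibility under $\sigma$-closed forcing comes from \cite[Question~3]{maximal}. Lemma~\ref{lem:chain} gives elementary forms, for breadth $3$, of \cite[Theorem~2.6]{solution} and of Ditor's bound on proper ideals \cite[Theorem~5.2]{Ditor}. Its proof uses the selection argument behind Kuratowski's Free Set Theorem~\cite{Kuratowski}.

The same pigeonhole lemma also leads to a stronger result.

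\begin{maintheorem}\label{thm:B}
In the model of Theorem~\ref{thm:A}, every lower finite join-semilattice of finite breadth has cardinality at most $\aleph_1$.
\end{maintheorem}

This answers \cite[Question~2]{solution} affirmatively. Since the model satisfies $\mathsf{CH}$, it also refutes, relative to a Mahlo cardinal, the conjecture that $\mathsf{CH}$ yields a $4$-ladder of cardinality $\aleph_2$ \cite[Conjecture~1]{solution}.

Section~\ref{sec:prel} fixes notation. Sections~\ref{sec:closed} and~\ref{sec:main} contain the whole proof of Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is proved afterwards, in Section~\ref{sec:finite}, and Section~\ref{sec:questions} records what these arguments leave open.

\section{Preliminaries}\label{sec:prel}

\subsection{Set theory}
A forcing is \emph{$\sigma$-closed} if every decreasing $\omega$-sequence of conditions has a lower bound. Such a forcing adds no $\omega$-sequences of ground model sets, and so preserves $\omega_1$.

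Let $\kappa$ be inaccessible and let $G$ be generic over $\V$ for the L\'evy collapse $\Coll(\omega_1,{<}\kappa)$. For $\lambda<\kappa$, put $\W_\lambda=\V[G\cap\Coll(\omega_1,{<}\lambda)]$. We use the following standard facts; see~\cite{Jech}.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The collapse is $\sigma$-closed and $\kappa$-cc. In $\V[G]$, we have $\kappa=\omega_2$, $\mathsf{CH}$ holds, and every club in $\kappa$ includes a club from $\V$.
\item\label{C2} If $\lambda<\kappa$ is inaccessible in $\V$, then $\lambda=\omega_2^{\W_\lambda}$, and $\V[G]$ is a generic extension of $\W_\lambda$ by a forcing that is $\sigma$-closed in $\W_\lambda$.
\end{enumerate}
The cardinal $\kappa$ is \emph{Mahlo} if the inaccessibles below it form a stationary set.

\subsection{Join-semilattices}
By a \emph{semilattice} we mean a join-semilattice. Its order is written $\preceq$, while $\le$ is kept for ordinals and forcing conditions. We write ${\downarrow}x=\{y:y\preceq x\}$ and $x\vee X=\{x\vee u:u\in X\}$. An \emph{ideal} is a nonempty subset closed downward and under joins. In a lower finite semilattice, an infinite set generates an ideal of the same cardinality.

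For $n\ge1$, a semilattice has \emph{breadth at most $n$} if, among any $n+1$ elements (repetitions allowed), one lies below the join of the others. Equivalently, every nonempty finite join equals the join of at most $n$ of its terms. This property and lower finiteness are absolute between transitive models of $\mathsf{ZFC}$, and both pass to subsemilattices.

\section{Ideals and $\sigma$-closed forcing}\label{sec:closed}

We begin with one lemma about semilattices and one about forcing.

\begin{lemma}\label{lem:chain}
Let $P$ be a lower finite semilattice of breadth at most $3$, let $J\subseteq I$ be uncountable ideals of $P$, and let $x\in P\setminus I$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item For every countable $X\subseteq I$ there is $y\in J$ such that $x\vee y\vee X$ is a chain.
\item For every $b\in I$ there is $a\in J$ such that $b\preceq x\vee a$.
\end{enumerate}
\end{lemma}

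\begin{proof}
(1) Choose $y\in J$ outside the countable set $\bigcup_{u,v\in X}{\downarrow}(x\vee u\vee v)$. Given $u,v\in X$, one of $x,y,u,v$ lies below the join of the other three. It is not $x$, because $y\vee u\vee v\in I$, and it is not $y$, by the choice of $y$. Hence $x\vee y\vee u$ and $x\vee y\vee v$ are comparable.

(2) Take a countably infinite $A\subseteq J$, and let $y$ be given by (1) for $X=A\cup\{b\}$. By lower finiteness, some $u\in A$ is not below $x\vee y\vee b$. Comparability then gives $b\preceq x\vee y\vee u$, so $a=y\vee u$ works.
\end{proof}

\begin{lemma}\label{lem:pigeon}
Let $|B|=\aleph_2$ and $|J|\le\aleph_1$, and suppose that a forcing $\bS$ forces $\dot f$ to be a function from $B$ to $J$. Then we can assign to each $q\in\bS$ two elements $a(q),a^+(q)\in J$, a set $B(q)\subseteq B$ of cardinality $\aleph_2$, and conditions $q[b]\le q$, so that for all $b\in B(q)$,
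\[
q[b]\Vdash\dot f(b)=a(q)\qquad\text{and}\qquad a(q[b])=a^+(q).
\]
\end{lemma}

\begin{proof}
For all $q\in\bS$ and $b\in B$, choose $q[b]\le q$ deciding $\dot f(b)$. For each $q$, some value $a(q)$ is decided for $\aleph_2$ many $b$. This defines $a$ on all of $\bS$. Now fix $q$ again. Among those $\aleph_2$ many $b$, the map $b\mapsto a(q[b])$ takes a constant value $a^+(q)$ on a set $B(q)$ of cardinality $\aleph_2$.
\end{proof}

\begin{theorem}\label{thm:closed}
Let $Q$ be a semilattice of cardinality $\aleph_2$ and let $\bS$ be $\sigma$-closed. Then $\bS$ forces that $Q$ is not a proper ideal of any lower finite semilattice of breadth at most $3$.
\end{theorem}

\begin{proof}
Suppose otherwise. Working below a condition, we may assume that $\bS$ forces that $\dot P$ is such a semilattice, that $Q$ is an ideal of $\dot P$, and that $\dot x\in\dot P\setminus Q$. In particular, $Q$ is lower finite and has breadth at most $3$.

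Fix an ideal $J$ of $Q$ of cardinality $\aleph_1$. It stays uncountable in the extension, so Lemma~\ref{lem:chain}(2) gives a name $\dot f$ for a function from $Q$ to $J$ with
\[
\Vdash b\preceq\dot x\vee\dot f(b)\qquad\text{for all }b\in Q.
\]
Apply Lemma~\ref{lem:pigeon} with $B=Q$, and choose a countably infinite $A(q)\subseteq B(q)$ for each $q$. Let $D\subseteq\bS$ be a nonempty countable set such that $q[b]\in D$ whenever $q\in D$ and $b\in A(q)$. The countable set
\[
X=\bigcup_{q\in D}\big(A(q)\cup\{a(q)\}\big)
\]
lies in an ideal of $Q$ of cardinality $\aleph_1$, which is necessarily proper. So Lemma~\ref{lem:chain}(1), applied to $Q$ in the ground model, gives $z\in Q$ such that $z\vee X$ is a chain.

Start with any $q_0\in D$. Given $q_m\in D$, choose $b_m\in A(q_m)$ different from $b_0,\dots,b_{m-1}$ and outside the finite set ${\downarrow}(z\vee a^+(q_m))$. Put $q_{m+1}=q_m[b_m]$.

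Write $a_m=a(q_m)$. Then $a_{m+1}=a^+(q_m)$, so $b_m\not\preceq z\vee a_{m+1}$. Since $z\vee X$ is a chain, and since $q_{m+1}\Vdash\dot f(b_m)=a_m$, we obtain
\[
a_{m+1}\preceq z\vee b_m\qquad\text{and}\qquad q_{m+1}\Vdash b_m\preceq\dot x\vee a_m.
\]
Let $r$ be a lower bound of the $q_m$. By induction on $m$, it forces $a_m$ and $b_m$ to lie below $\dot x\vee z\vee a_0$. The $b_m$ are distinct, so this contradicts the lower finiteness of~$\dot P$.
\end{proof}

In the terminology of~\cite{maximal}, it follows that every $3$-ladder of cardinality $\aleph_2$ remains maximal after $\sigma$-closed forcing. This was obtained in \cite[Section~5]{solution} under a non-meagerness hypothesis.

\section{The main result}\label{sec:main}

From now on, $\kappa$ is Mahlo and $G$ is $\Coll(\omega_1,{<}\kappa)$-generic over $\V$. Suppose that $P\in\V[G]$ is a lower finite semilattice with underlying set $\kappa$. Say that $\lambda<\kappa$ \emph{reflects} $P$ if $\lambda$ is inaccessible in $\V$, the set $\lambda$ is an ideal of $P$, and the induced semilattice $P\res\lambda$ belongs to $\W_\lambda$.

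\begin{lemma}\label{lem:reflect}
In $\V[G]$, stationarily many $\lambda<\kappa$ reflect $P$.
\end{lemma}

\begin{proof}
Define $h:\kappa^2\to\kappa\times[\kappa]^{<\omega}$ by $h(\alpha,\beta)=(\alpha\vee\beta,{\downarrow}\alpha)$, and take a name $\dot h$ for $h$ that is forced to be a function between these two sets. In $\V$, choose maximal antichains $A_{\alpha\beta}$ of conditions deciding $\dot h(\alpha,\beta)$. Each has cardinality less than $\kappa$. So there is a club of $\lambda<\kappa$ such that, for all $\alpha,\beta<\lambda$, the antichain $A_{\alpha\beta}$ is included in $\Coll(\omega_1,{<}\lambda)$ and all the values it decides lie in $\lambda\times[\lambda]^{<\omega}$. Every such $\lambda$ is an ideal of $P$, and $h\res\lambda^2$ can be read off from $G\cap\Coll(\omega_1,{<}\lambda)$. The inaccessibles in this club form a stationary set in $\V$, which stays stationary by~\ref{C1}.
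\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We argue in $\V[G]$, by induction on $n$. Suppose that $P$ is a counterexample for $n=3$. We may take its underlying set to be $\kappa$. Let $\lambda$ reflect $P$. By~\ref{C2}, the semilattice $P\res\lambda$ has cardinality $\aleph_2$ in $\W_\lambda$, and it is a proper ideal of $P$ in a $\sigma$-closed extension of $\W_\lambda$. This contradicts Theorem~\ref{thm:closed} in $\W_\lambda$.

Now suppose that $P$ is a counterexample for $n+1$, so that $|P|=\aleph_n$. Take an ideal $I$ of cardinality $\aleph_{n-1}$ and some $x\in P\setminus I$. The map $u\mapsto x\vee u$ is finite-to-one, so the subsemilattice $x\vee I$ has cardinality $\aleph_{n-1}$. Given $u_0,\dots,u_n\in I$, one of $x,u_0,\dots,u_n$ lies below the join of the others, and it cannot be $x$. Thus $x\vee u_i\preceq\bigvee_{j\ne i}(x\vee u_j)$ for some $i$. So $x\vee I$ has breadth at most $n$ and is a counterexample for $n$.
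\end{proof}

\section{Arbitrary finite breadth}\label{sec:finite}

We turn to Theorem~\ref{thm:B}. Lemma~\ref{lem:chain} is no longer available. Instead, we run finitely many copies of the recursion from Theorem~\ref{thm:closed}, at several reflecting ordinals, so that the $b$'s chosen at each step jointly bound all the $a$'s of the next step.

Work in $\V[G]$, and suppose that $P$ is a lower finite semilattice of breadth at most $n$ with $|P|\ge\aleph_2$. After passing to an ideal, we may assume that its underlying set is $\kappa$.

A \emph{solution} of a set $\tau\subseteq P^2$ is an element $x$ with $b\preceq x\vee a$ for all $(b,a)\in\tau$. By $\mathsf{CH}$, for each $\gamma<\kappa$ there is $g(\gamma)<\kappa$ such that every countable $\tau\subseteq\gamma^2$ with a solution has one in $g(\gamma)$. By Lemma~\ref{lem:reflect}, infinitely many $\lambda$ reflect $P$ and are closed under $g$. These $\lambda$ have uncountable cofinality, and therefore
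\begin{equation}\label{eq:solve}
\text{every countable $\tau\subseteq\lambda^2$ with a solution has a solution in $\lambda$.}
\end{equation}
By the finite Ramsey theorem, we can fix a finite set $\Lambda_0$ of such ordinals with the following property: for every $2$-coloring of the subsets of $\Lambda_0$, there is a set of $2n+1$ elements on whose subsets the color depends only on cardinality.

Call a subset of $\lambda$ \emph{$\lambda$-large} if it belongs to $\W_\lambda$ and has cardinality $\aleph_2$ there. A \emph{system} consists of an element $z\in P$ and a $\lambda$-large set $B_\lambda$ for each $\lambda\in\Lambda_0$. A set $s\subseteq\Lambda_0$ is \emph{free} for the system if there are $b_\lambda\in B_\lambda$, for $\lambda\in s$, such that
\[
b_\lambda\not\preceq z\vee\bigvee_{\mu\in s\setminus\{\lambda\}}b_\mu\qquad\text{for all }\lambda\in s.
\]
(An empty join is simply omitted.) Fix a system with the fewest free sets. Increasing $z$ and shrinking the $B_\lambda$ to $\lambda$-large subsets creates no new free sets. By minimality, it destroys none either.

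Singletons are free by lower finiteness, and free sets have at most $n$ elements by the bound on the breadth. Hence there are $\Lambda\subseteq\Lambda_0$ of cardinality $2n+1$ and $1\le k\le n$ such that all $k$-element subsets of $\Lambda$ are free and no $(k+1)$-element subset is. Put $E=\bigcup_{\mu\in\Lambda}B_\mu$.

The next two lemmas replace the two parts of Lemma~\ref{lem:chain}.

\begin{lemma}\label{lem:cover}
Let $T\subseteq\Lambda$ have $k+1$ elements, and let $B'_\lambda\subseteq B_\lambda$ be $\lambda$-large for each $\lambda\in T$. For every $c\in E$ there are $b_\lambda\in B'_\lambda$ such that $c\preceq z\vee\bigvee_{\lambda\in T}b_\lambda$.
\end{lemma}

\begin{proof}
Say $c\in B_\mu$ with $\mu\in\Lambda$, and take $s\subseteq T\setminus\{\mu\}$ with $k$ elements. The set $s$ stays free when we replace $z$ by $z\vee c$ and $B_\lambda$ by $B'_\lambda$ for $\lambda\in s$. Let $\langle b_\lambda:\lambda\in s\rangle$ witness this. Then $c\preceq z\vee\bigvee_{\lambda\in s}b_\lambda$, since otherwise these elements together with $c$ would make $s\cup\{\mu\}$ free for the original system. The remaining $b_\lambda$ may be chosen arbitrarily.
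\end{proof}

For $\lambda\in\Lambda$, let $J_\lambda$ be the set of nonempty finite joins of elements of $\bigcup_{\mu\in\Lambda\cap\lambda}B_\mu$. It is a subset of $\lambda$, belongs to $\W_\lambda$, and has cardinality at most $\aleph_1$ there.

\begin{lemma}\label{lem:good}
For all but at most $k$ of the $\lambda\in\Lambda$, there are $x\in P$ and $f_\lambda:B_\lambda\to J_\lambda$ such that $b\preceq x\vee f_\lambda(b)$ for all $b\in B_\lambda$.
\end{lemma}

\begin{proof}
Suppose that this fails at $\lambda_0<\dots<\lambda_k$. For $i=k,k-1,\dots,1$ in turn, the failure at $\lambda_i$ lets us choose $b_i\in B_{\lambda_i}$ such that
\[
b_i\not\preceq\Big(z\vee\bigvee_{i<j\le k}b_j\Big)\vee a\qquad\text{for all }a\in J_{\lambda_i}.
\]
Finally, choose $b_0\in B_{\lambda_0}$ not below $z\vee b_1\vee\dots\vee b_k$. Since $b_0\vee\dots\vee b_{i-1}\in J_{\lambda_i}$ for $i\ge1$, the set $\{\lambda_0,\dots,\lambda_k\}$ is free. This contradicts the choice of $k$.
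\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
As $|\Lambda|\ge2k+1$, there is a set $T\subseteq\Lambda$ of $k+1$ ordinals $\lambda$ for which Lemma~\ref{lem:good} provides a function $f_\lambda$. For $\lambda\in T$, property~\eqref{eq:solve} gives:
\begin{equation}\label{eq:local}
\text{$f_\lambda:B_\lambda\to J_\lambda$, and every countable subset of $f_\lambda$ has a solution in $P\res\lambda$.}
\end{equation}
Apart from $f_\lambda$, all parameters of this statement lie in $\W_\lambda$. Restricting the forcing in~\ref{C2} below a condition, we get in $\W_\lambda$ a $\sigma$-closed forcing $\bS_\lambda$ and a name $\dot f_\lambda$ forced to satisfy~\eqref{eq:local}. Apply Lemma~\ref{lem:pigeon} in $\W_\lambda$ to this name. We suppress the index $\lambda$ in the resulting notation $a(q)$, $a^+(q)$, $B(q)$, $q[b]$. Note that each $B(q)$ is a $\lambda$-large subset of $B_\lambda$.

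Back in $\V[G]$, fix distinct elements $d_m\in E$ for $m\in\omega$. Let $t$ range over the pairs $(i,\lambda)$ with $i<n$ and $\lambda\in T$. We define $q_{t,m}\in\bS_\lambda$ and $b_{t,m}\in B(q_{t,m})$ by recursion on $m$, starting from arbitrary conditions $q_{t,0}$.

Suppose that the $q_{t,m}$ are given. The element $d_m\vee\bigvee_t a^+(q_{t,m})$ is a finite join of members of $E$. By the bound on the breadth, it equals $c_0\vee\dots\vee c_{n-1}$ for some $c_i\in E$. For each $i<n$, apply Lemma~\ref{lem:cover} to $c_i$ and the sets $B(q_{(i,\lambda),m})$, $\lambda\in T$, to obtain the elements $b_{(i,\lambda),m}$. Put $q_{t,m+1}=q_{t,m}[b_{t,m}]$. Writing $a_{t,m}=a(q_{t,m})$, we have $a_{t,m+1}=a^+(q_{t,m})$, and so
\begin{equation}\label{eq:first}
d_m\vee\bigvee_t a_{t,m+1}\preceq z\vee\bigvee_t b_{t,m}\qquad\text{for all }m.
\end{equation}

Fix $t=(i,\lambda)$. By~\ref{C2}, the sequence $\langle(q_{t,m},b_{t,m}):m\in\omega\rangle$ belongs to $\W_\lambda$. Hence the $q_{t,m}$ have a lower bound in $\bS_\lambda$. This bound forces that the set $\{(b_{t,m},a_{t,m}):m\in\omega\}$ is included in $\dot f_\lambda$, and thus has a solution in $P\res\lambda$. The set and $P\res\lambda$ both lie in $\W_\lambda$, so by absoluteness there is $y_t\in\lambda$ with
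\begin{equation}\label{eq:second}
b_{t,m}\preceq y_t\vee a_{t,m}\qquad\text{for all }m.
\end{equation}

Let $w=z\vee\bigvee_t(y_t\vee a_{t,0})$. By~\eqref{eq:first}, \eqref{eq:second} and induction on $m$, all the $a_{t,m}$, $b_{t,m}$ and $d_m$ lie below $w$. Since the $d_m$ are distinct, $P$ is not lower finite, a contradiction.
\end{proof}

\section{Questions}\label{sec:questions}

Under $\square_{\omega_1}$, some lower finite lattice of cardinality $\aleph_2$ has breadth $3$, while in the model of Theorem~\ref{thm:B} none has finite breadth. We do not know whether anything in between can happen. The following is the analogue for breadth of \cite[Question~7]{maximal}.

\begin{question}
Is it consistent that some lower finite lattice of cardinality $\aleph_2$ has finite breadth, but none has breadth $3$?
\end{question}

Both of our proofs end by placing an infinite set below a single element, so they depend on principal ideals being finite. In particular, they do not address Ditor's second problem, on semilattices of breadth $2$ and cardinality $\aleph_{\omega+1}$; see \cite[Section~5]{solution}.

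\end{document}
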